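# Optimal Field Size and Sub-Packetization for Capacity-Achieving PIR with Colluding Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider private information retrieval (PIR) of one of $M$ records from $N$ replicated servers, any $T\ge2$ of which may collude. Write $T/N=t/n$ in lowest terms. We prove that a capacity-achieving $\mathbb F_q$-linear scheme with sub-packetization $L$ exists if and only if $L=\mu Nn^{M-2}$ for an integer $\mu$ and there is an $(N,T)$ MDS array code over $\mathbb F_q$ with block size $\mu\min(t,n-t)^{M-2}$. Earlier results on the field size were only sufficient conditions. We also prove that every capacity-achieving scheme, even a nonlinear one with variable-length answers, has records of at least $Nn^{M-2}$ bits. The previous bound for variable-length answers was $N-T$, and whether it is attainable was an open question.

## 1. Introduction

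### 1.1 Model

Throughout, $M\ge2$ and $2\le T<N$. Write $\rho=T/N=t/n$ with $\gcd(t,n)=1$, and put

$$L_0=Nn^{M-2}=\gcd(N,T)\,n^{M-1},\qquad \kappa=\min(t,n-t)^{M-2}.$$

The records $W_1,\dots,W_M$ are independent and uniform on a finite set $\mathcal W$ with $|\mathcal W|\ge2$. To retrieve $W_\theta$, the user draws queries $Q=(Q_1,\dots,Q_N)$ from a finitely supported distribution $P_\theta$, independently of the records. The query $Q_j$ specifies a function $f_j$ on $\mathcal W^M$, and server $j$ returns $A_j=f_j(W_1,\dots,W_M)$. There are two requirements.

- **Correctness.** For every query tuple in the support of $P_\theta$, the answers determine $W_\theta$.
- **Privacy.** For every set $\Gamma$ of $T$ servers, the law of $Q_\Gamma$ under $P_\theta$ does not depend on $\theta$.

The download is $D=\sum_jH(A_j\mid Q_j)$. Sun and Jafar [1] showed that

$$D\ge(1+\rho+\dots+\rho^{M-1})\log|\mathcal W|,$$

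and that equality is possible. A scheme with equality is *capacity-achieving*. Other papers measure the download by $\sum_jH(A_j)$ [2, 3] or by the expected answer length [7, 8]. Both are at least $D$, so our necessary conditions apply under those conventions too. The construction in Section 5 achieves capacity under all three.

A scheme is *$\mathbb F_q$-linear with sub-packetization $L$* if $\mathcal W=\mathbb F_q^L$ and every $f_j$ is linear. Following [7], it is *decomposable* if every $f_j$ has the form $\sum_k\varphi_{j,k}(w_k)$, where the $\varphi_{j,k}$ are arbitrary maps into a finite abelian group. Linear schemes are decomposable.

An *$(N,T;e)_q$ MDS array code* is a subspace of $(\mathbb F_q^e)^N$ whose projection onto any $T$ blocks is bijective. Doubly extended Reed–Solomon codes over $\mathbb F_{q^e}$ provide one whenever $q^e\ge N-1$. The parity code provides one whenever $T=N-1$.

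### 1.2 Previous results

**Field size.** The scheme of [1] has $L=N^M$ and uses an exponentially large field. Zhang and Xu [2] reduced the sub-packetization to $L_0$. Xu and Zhang [3] achieved $L_0$ for all $q\ge N$. The best general result I know is that of Xu, Zhang and Zhang [4], who achieved $L_0$ whenever $q^\kappa\ge N$. Explicit small-field schemes for special parameter families appear in [5, 6]. I know of no earlier lower bound on $q$.

**Record size.** Zhang and Xu [2] proved $L\ge L_0$ for linear schemes with fixed-length answers. The fixed-length assumption can matter greatly: for $T=1$, Tian, Sun and Chen [7] used variable-length answers to reduce $L$ from $N^{M-1}$ to $N-1$. For $T\ge2$ and variable-length answers, Dornadula, Pant, Kurri and Krishnan [8] proved a lower bound of $N-T$ symbols for uniformly decomposable schemes. They asked whether it is attainable.

### 1.3 New results

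**Theorem 1 (linear schemes).** A capacity-achieving $\mathbb F_q$-linear scheme with sub-packetization $L$ exists if and only if $L=\mu L_0$ for a positive integer $\mu$ and an $(N,T;\mu\kappa)_q$ MDS array code exists.

**Theorem 2 (arbitrary schemes).** Every capacity-achieving scheme has $|\mathcal W|=b^{L_0}$ for an integer $b\ge2$. Moreover:

(a) $b^{t^{M-2}}\ge N-T+1$. If $M\ge3$, then also $b^{t^{M-3}(n-t)}\ge N-T+1$.

(b) Suppose $T\le N-2$. If $N\ge2T$, or $M\le3$, or the scheme is decomposable, then $b^\kappa\ge\max(T,N-T)+1$.

The third theorem shows that the query structure used as a design rule in [1–4] is forced. For $1\le i\le M-1$, put

$$d_i=\mu\,t^{M-1-i}(n-t)^{i-1}.$$

**Theorem 3 (structure).** Let $f_j$ be any query function of a capacity-achieving linear scheme with $L=\mu L_0$. In a suitable basis of the image of $f_j$, each coordinate has a nonempty *type* $\Lambda\subseteq[M]$ and is a sum of linear forms, one in each record $w_k$ with $k\in\Lambda$. The forms applied to any one record are linearly independent. The number of coordinates of type $\Lambda$ is a function $\beta(|\Lambda|)$ satisfying $\beta(i)+\beta(i+1)=d_i$.

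Theorems 1 and 2, together with the codes in Section 1.1, give the following consequences. In items 1–3, assume $T\le N-2$ and consider capacity-achieving linear schemes with $L=L_0$.

1. The condition $q^\kappa\ge\max(T,N-T)+1$ is necessary, and $q^\kappa\ge N-1$ is sufficient. Thus the exponent $\kappa$ is optimal for all parameters. For $T\in\{2,N-2\}$ the two conditions coincide.
2. If $T$ or $N-T$ divides $N$, then $\kappa=1$. For every $M$, a scheme then exists exactly when an $[N,T]$ MDS code over $\mathbb F_q$ exists. For example, when $(N,T)=(10,8)$ the smallest field is $\mathbb F_9$.
3. A binary scheme exists for all large $M$ if and only if neither $T$ nor $N-T$ divides $N$.
4. Every capacity-achieving scheme has records of at least $L_0$ bits. This is the exact minimum when $2^\kappa\ge N-1$ or $T=N-1$. Hence the exponential saving of [7] is impossible for $T\ge2$, and records of $N-T$ bits never suffice.

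The main new content is the converse. The sufficiency half of Theorem 1 is the construction of [2–4], with the observation that only the existence of its smallest code is in question. I include a full proof of it. Equality conditions like those of Lemma 3 below appear in [2, 7–9]. The new steps are the counting arguments in Lemmas 4 and 5, the lattice argument in Lemma 6, and its group version in Section 6.

## 2. MDS codes over arbitrary alphabets

Let $X=(X_1,\dots,X_N)$ be a tuple of finite nonempty sets. A set $C\subseteq\prod_jX_j$ is *MDS on $X$* if its projection onto $\prod_{j\in\Gamma}X_j$ is bijective for every $T$-set $\Gamma$. Comparing two $T$-sets that differ in one element shows that all $|X_j|$ are equal. We call this number the *order*.

A tuple $Y$ of nonempty subsets $Y_j\subseteq X_j$ is *closed* if every codeword with $c_j\in Y_j$ for $T$ indices $j$ has $c_j\in Y_j$ for all $j$. Equivalently,

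$$C[Y]:=C\cap\prod_jY_j$$

is MDS on $Y$. In particular, the entries of a closed tuple have equal size. If a subset $C'\subseteq C$ is MDS on $Y$, then $Y$ is closed and $C'=C[Y]$. A coordinatewise intersection of closed tuples is closed, provided its entries are nonempty.

The next two lemmas are standard.

**Lemma 1.** Let $C$ be MDS of order $x$.

(i) If a closed tuple has order $y<x$, then $x\ge(N-T+1)y$.

(ii) If $x\ge2$ and $T\le N-2$, then $x\ge\max(T,N-T)+1$.

*Proof.* (i) Fix $a_j\in Y_j$ for $j\le T-2$, and fix $a_{T-1}\in X_{T-1}\setminus Y_{T-1}$. Exactly $x$ codewords begin with these symbols. In each of the other $N-T+1$ positions $j$, exactly $y$ of them have an entry in $Y_j$. None does so in two positions, since closedness would then force $a_{T-1}\in Y_{T-1}$.

(ii) A single codeword gives a closed tuple of order 1, so $x\ge N-T+1$. Puncturing to length $T+2$ gives $x^T$ words at mutual distance at least 3. The Hamming bound gives $1+(T+2)(x-1)\le x^2$, that is, $x\ge T+1$. ∎

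**Lemma 2.** Suppose any $T$ of $N$ finite random variables are independent and determine the others. Then their joint distribution is uniform on a code that is MDS on their supports.

*Proof.* The joint support is MDS by hypothesis. Let $p_j$ be the marginal distributions. A codeword $c$ has probability $\prod_{j\in\Gamma}p_j(c_j)$ for every $T$-set $\Gamma$. Exchanging one element of $\Gamma$ gives $p_i(c_i)=p_j(c_j)$. Since $T\ge2$, every pair of symbols in positions $i\ne j$ occurs in some codeword. So each $p_j$ is constant on its support. ∎

## 3. Arbitrary capacity-achieving schemes

Fix a capacity-achieving scheme. Call $f=(f_1,\dots,f_N)$ a *$\theta$-tuple* if it has positive probability under $P_\theta$. Privacy has the following consequence.

> **(P)** Any $T$ or fewer entries of a $\theta$-tuple occur, in the same positions, in some $\theta'$-tuple, for every $\theta'$.

For $S\subseteq[M]$ and $w\in\mathcal W^M$, the *$S$-face through $w$* is the set of all $w'$ that agree with $w$ outside $S$. We give it the uniform distribution. Let $R_j(S,w)$ be its image under $f_j$, and let $R(S,w)=(R_j(S,w))_j$. We abbreviate $S\setminus\{k\}$ to $S\setminus k$.

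**Lemma 3.** Let $f$ be a $\theta$-tuple, restricted to the $S$-face through $w$.

(i) If $\theta\in S$, then $f_1,\dots,f_N$ are independent.

(ii) If $\theta\notin S$, then $f$ is uniform on a code that is MDS on $R(S,w)$.

*Proof.* Han's inequality says that the average entropy of $T$ out of $N$ variables is at least $\rho$ times their joint entropy. We need its equality case. Let $a_i$ be the entropy of the $i$th variable given the preceding ones, averaged over all orderings. Then $a_1\ge\dots\ge a_N$, and the inequality reads $\sum_{i\le T}a_i\ge\rho\sum_{i\le N}a_i$. Since $T<N$, equality forces all $a_i$ to be equal. The joint entropy is then $Na_1$, so the variables are independent.

Put $\lambda=\log|\mathcal W|$, and under $P_\theta$ define

$$h_\theta(\Gamma,S)=H(A_\Gamma\mid W_{[M]\setminus S},Q).$$

This is the entropy of $f_\Gamma$ on an $S$-face, averaged with positive weights over all $\theta$-tuples and all $S$-faces. Let $g(S)$ be its average over all $T$-sets $\Gamma$. By privacy, $g(S)$ does not depend on $\theta$.

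For $\theta\in S$, correctness gives $h_\theta([N],S)=\lambda+h_\theta([N],S\setminus\theta)$. Hence

$$g(S)\ge\rho\,h_\theta([N],S)\ge\rho\bigl(\lambda+g(S\setminus\theta)\bigr),\tag{1}$$

$$D=\sum_jh_\theta(\{j\},[M])\ge h_\theta([N],[M])\ge\lambda+g([M]\setminus\theta).\tag{2}$$

Since $g(\emptyset)=0$, inequality (1) gives $g(S)\ge\lambda(\rho+\dots+\rho^{|S|})$. The scheme achieves capacity, so equality holds throughout (2) for every $\theta$, and the bound on $g(S)$ is tight for $|S|=M-1$. By downward induction it is tight for all $S\ne[M]$, and equality holds throughout (1) for these $S$.

Equality in the first inequalities of (1) and (2) gives (i), for every tuple and every face. Equality in the second inequalities says that, when $\theta\notin S$, any $T$ answers determine the rest on every $S$-face. Those $T$ answers are also independent. This is trivial if $S=\emptyset$, and otherwise follows from (P) and (i) with $\theta'\in S$. Lemma 2 now gives (ii). ∎

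Define $\sigma_0=1$ and $\sigma_s=|\mathcal W|^{(1+\rho+\dots+\rho^{s-1})/N}$.

**Lemma 4.** For every query function $f_j$, every $w$, and every $S\ne[M]$, we have $|R_j(S,w)|=\sigma_{|S|}$.

*Proof.* We use induction on $s=|S|$. The case $s=0$ is trivial.

By (P), place $f_j$ in a $k$-tuple $f$ with $k\in S$. Since $T\ge2$, any two entries of $f$ also occur in a $\theta$-tuple with $\theta\notin S$. By Lemma 3(ii), all the sets $R_i(S,w)$ therefore have one common size $\sigma$.

By Lemma 3(i), $f$ takes $\sigma^N$ values on the $S$-face. This face is the union of $|\mathcal W|$ different $(S\setminus k)$-faces, one for each value of record $k$. Their images under $f$ are disjoint by correctness. Each image has $\sigma_{s-1}^T$ elements, by Lemma 3(ii) and induction. Thus $\sigma^N=|\mathcal W|\,\sigma_{s-1}^T$, which gives $\sigma=\sigma_s$. ∎

**Lemma 5.** If $S\cup S'\ne[M]$, then for every query function $f_j$ and every $w$,

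$$|R_j(S,w)\cap R_j(S',w)|=\frac{\sigma_{|S|}\,\sigma_{|S'|}}{\sigma_{|S\cup S'|}}.$$

*Proof.* Put $F=S\cup S'$ and $x=\sigma_{|F|}$. Place $f_j$ in a $\theta$-tuple with $\theta\notin F$. The image of the $F$-face through $w$ is an MDS code of order $x$.

Let $v$ be uniform on this face. The tuples $R(S,v)$ and $R(S',v)$ are closed, and both contain $f(v)$ coordinatewise. Hence

$$Z=|R_i(S,v)\cap R_i(S',v)|$$

does not depend on $i$.

Take a set $J$ of $m\in\{1,2\}$ servers and a point $a\in\prod_{i\in J}R_i(F,w)$. By Lemmas 3 and 4, $f_J$ is uniform on a product set of size $\sigma_{|S|}^m$ on each $S$-face. On the whole $F$-face it takes the value $a$ with probability $x^{-m}$. Therefore

$$\Pr\Bigl[a\in\prod_{i\in J}R_i(S,v)\Bigr]=(\sigma_{|S|}/x)^m,$$

and likewise for $S'$. These two events depend only on $v_{F\setminus S}$ and $v_{F\setminus S'}$, respectively. The two index sets are disjoint, so the events are independent. Summing over $a$ gives

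$$\mathbb E[Z^m]=(\sigma_{|S|}\sigma_{|S'|}/x)^m\qquad(m=1,2).$$

So $Z$ has variance zero and equals its mean everywhere on the face. ∎

**Proof of Theorem 2, except for the decomposable case of (b).** By Lemma 4, $\sigma_0,\dots,\sigma_{M-1}$ are integers. Also

$$\sigma_{M-1}/\sigma_{M-2}=\sigma_1^{\,t^{M-2}/n^{M-2}}.$$

Since $\gcd(t,n)=1$, the exponent of every prime in $\sigma_1$ is divisible by $n^{M-2}$. Thus $\sigma_1=b^{n^{M-2}}$ for an integer $b\ge2$, and $|\mathcal W|=\sigma_1^N=b^{L_0}$.

(a) Fix a $\theta$-tuple and a point $w$, and put $E=[M]\setminus\theta$. For $k\in E$, the closed tuple $R(E\setminus k,w)$ lies inside $R(E,w)$. The ratio of their orders is $b^{t^{M-2}}>1$, so Lemma 1(i) gives the first bound.

If $M\ge3$, take distinct $k,k'\in E$. The closed tuple $R(E\setminus\{k,k'\},w)$ lies inside the closed tuple $R(E\setminus k,w)\cap R(E\setminus k',w)$. By Lemma 5, the ratio of their orders is

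$$\frac{\sigma_{M-2}^2}{\sigma_{M-1}\sigma_{M-3}}=b^{t^{M-3}(n-t)}.$$

Lemma 1(i) gives the second bound.

(b) If $N\ge2T$, then $\kappa=t^{M-2}$ and the claim follows from (a). Otherwise $\kappa=(n-t)^{M-2}$, and by Lemma 1(ii) it suffices to find an MDS code of order $b^{(n-t)^{M-2}}$. For $M=2$, use $R(E,w)$, which has order $b$. For $M=3$ and $E=\{k,k'\}$, use $R(\{k\},w)\cap R(\{k'\},w)$, which has order $\sigma_1^2/\sigma_2=b^{n-t}$. Section 6 supplies the code for decomposable schemes with $M\ge4$. ∎

## 4. Linear schemes: necessity and structure

We first set up notation valid for any decomposable capacity-achieving scheme. Choose an element $0\in\mathcal W$, and subtract constants so that $\varphi_{j,k}(0)=0$. For a linear scheme this already holds. Let $U_{j,k}$ be the image of $\varphi_{j,k}$, and put

$$U_{j,S}=\sum_{k\in S}U_{j,k}=R_j(S,0),\qquad I_{j,S}=\bigcap_{k\in S}U_{j,k}.$$

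Omitting $j$ denotes the tuple over all servers.

Given a $\theta$-tuple, let $E=[M]\setminus\theta$, and let $C$ be the image of the $E$-face through $0$. By Lemma 3(ii), $C$ is MDS on $U_E$. The tuples $U_S$ for $S\subseteq E$ are closed, and so are the tuples $I_S$ for nonempty $S\subseteq E$. Furthermore,

$$C\cap\prod_jU_{j,\theta}=\{0\}.\tag{3}$$

Indeed, by Lemma 3(i) the product is the image of the $\{\theta\}$-face through $0$. If a point of that face has its image in $C$, correctness forces its $\theta$th record to be $0$.

We also have, in every query tuple,

$$|I_{i,S}|=|I_{j,S}|\quad\text{for all }i,j\text{ and }\emptyset\ne S\ne[M].\tag{4}$$

To see this, use (P) to place $f_i$ and $f_j$ in a $\theta'$-tuple with $\theta'\notin S$, where $I_S$ is closed.

For the rest of this section the scheme is linear. Put $\ell=L/N$. By Lemma 4,

$$\dim U_{j,S}=\ell(1+\rho+\dots+\rho^{|S|-1})\qquad(S\ne[M]).\tag{5}$$

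Thus $\ell$ and $\ell\rho^{M-2}$ are integers. Hence $\ell=\mu n^{M-2}$ and $L=\mu L_0$ for a positive integer $\mu$.

**Lemma 6.** Fix a $\theta$-tuple. Let $\mathcal L$ be the family generated from the tuples $U_k$, $k\in E$, by coordinatewise sums and intersections. Every $X\in\mathcal L$ is closed, so its entries have a common dimension $\dim X$. For all $X,Y\in\mathcal L$,

$$\sum_j\dim(X_j\cap U_{j,\theta})=(N-T)\dim X,\tag{6}$$

$$(X_j+Y_j)\cap U_{j,\theta}=(X_j\cap U_{j,\theta})+(Y_j\cap U_{j,\theta})\quad\text{for every }j.\tag{7}$$

*Proof.* Intersections of closed tuples of subspaces are closed. So are sums. A codeword with entries $x_j+y_j$ on a $T$-set is the sum of the codewords with entries $x_j$ and $y_j$ there, and these lie in $C[X]$ and $C[Y]$.

For a closed tuple $X$ of subspaces, define

$$\delta(X)=(N-T)\dim X-\sum_j\dim(X_j\cap U_{j,\theta}).$$

This function has three properties.

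First, $\delta(X)\ge0$. The space $\prod_jX_j$ has dimension $N\dim X$. It contains $C[X]$, of dimension $T\dim X$, and also $\prod_j(X_j\cap U_{j,\theta})$. These two subspaces meet trivially by (3).

Second,

$$\delta(X+Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y),$$

with equality exactly when (7) holds. This follows from the dimension formula for a sum of subspaces, because the right side of (7) is always contained in the left side.

Third, $\delta(U_k)=0$ for $k\in E$. By Lemma 3(i), the image of the $\{k,\theta\}$-face through $0$ is $\prod_j(U_{j,k}+U_{j,\theta})$. By (3), it is also $C[U_k]\oplus\prod_jU_{j,\theta}$, which has dimension $(T+N)\ell$. Therefore

$$\sum_j\dim(U_{j,k}\cap U_{j,\theta})=2N\ell-(T+N)\ell=(N-T)\ell.$$

If $\delta(X)=\delta(Y)=0$, the first two properties force $\delta(X+Y)=\delta(X\cap Y)=0$ and (7). By the third property and induction, $\delta$ vanishes on $\mathcal L$. ∎

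Let $2\le|S|\le M-1$. Place a given query function in a $\theta$-tuple with $\theta\in S$, and apply (6) to $X=I_{S\setminus\theta}$. By (4), this gives $N\dim I_{j,S}=(N-T)\dim I_{j,S\setminus\theta}$. Induction yields

$$\dim I_{j,S}=\ell(1-\rho)^{|S|-1}\qquad(1\le|S|\le M-1).\tag{8}$$

**Proof of necessity in Theorem 1.** We have shown that $L=\mu L_0$. Fix a $\theta$-tuple. By (8), the subcode $C[I_E]$ is an MDS array code with block size

$$\ell(1-\rho)^{M-2}=\mu(n-t)^{M-2}.$$

Next fix $k\in E$, and map $C$ to $\prod_jU_{j,E}/U_{j,E\setminus k}$. By (5), each quotient has dimension $\ell\rho^{M-2}=\mu t^{M-2}$. The kernel of the map is $C[U_{E\setminus k}]$, so the image has dimension $T\mu t^{M-2}$. Its projection onto any $T$ blocks is surjective, and hence bijective. The image is therefore an MDS array code with block size $\mu t^{M-2}$.

The smaller of these two block sizes is $\mu\kappa$. ∎

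**Proof of Theorem 3.** Fix $f_j$. In this proof only, $U_k$, $U_S$ and $I_S$ denote the subspaces at server $j$. By (P), identity (7) holds at this server for every $\theta$, and for all subspaces generated from the $U_k$ with $k\ne\theta$.

Let $\emptyset\ne\Lambda\ne[M]$. Intersect $\sum_{k\notin\Lambda}U_k$ successively with the spaces $U_\theta$, $\theta\in\Lambda$. At each step the summands do not involve $U_\theta$, so (7) applies. We obtain

$$I_\Lambda\cap U_{[M]\setminus\Lambda}=\sum_{k\notin\Lambda}I_{\Lambda\cup\{k\}}.\tag{9}$$

Choose a complement $B_\Lambda$ of this subspace in $I_\Lambda$, and set $B_{[M]}=I_{[M]}$. Downward induction gives $I_\Lambda=\sum_{\Lambda'\supseteq\Lambda}B_{\Lambda'}$.

The sum of all the $B_\Lambda$ is direct. Suppose $\sum v_\Lambda=0$ with $v_\Lambda\in B_\Lambda$ not all zero, and choose an inclusion-minimal $\Lambda$ with $v_\Lambda\ne0$. There are at least two nonzero terms, so $\Lambda\ne[M]$. Every other nonzero term has an index set containing an element outside $\Lambda$, and so lies in $U_{[M]\setminus\Lambda}$. Thus $v_\Lambda$ lies in the subspace (9), contradicting the choice of $B_\Lambda$.

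Take a basis of each $B_\Lambda$, and give its vectors type $\Lambda$. Record $k$ maps onto $U_k=\bigoplus_{\Lambda\ni k}B_\Lambda$. This proves the assertions about linear forms.

Finally, put $\beta_\Lambda=\dim B_\Lambda$ and fix $k$. For nonempty $\Lambda\subseteq[M]\setminus k$, equation (8) says

$$\sum_{\Lambda\subseteq\Lambda'\subseteq[M]\setminus k}\bigl(\beta_{\Lambda'}+\beta_{\Lambda'\cup\{k\}}\bigr)=\ell(1-\rho)^{|\Lambda|-1}.$$

This system is triangular in the bracketed sums. By the binomial theorem, its solution is

$$\beta_\Lambda+\beta_{\Lambda\cup\{k\}}=\ell(1-\rho)^{|\Lambda|-1}\rho^{M-1-|\Lambda|}=d_{|\Lambda|}.$$

Downward induction from $\beta_{[M]}$ shows that $\beta_\Lambda$ depends only on $|\Lambda|$. ∎

## 5. Linear schemes: sufficiency

Assume an $(N,T;\mu\kappa)_q$ MDS array code exists. Put $\ell=\mu n^{M-2}$ and $L=N\ell$. The construction follows [2–4].

**Codes.** An $(N,T;d_i)_q$ code exists for every $i$. If $T=N-1$, use the parity code. Otherwise Lemma 1(ii) gives $q^{\mu\kappa}>N/2$. The least $d_i$ equals $\mu\kappa$. Any larger $d_i$ has $q^{d_i}>N$, so a Reed–Solomon code is available.

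**Multiplicities.** We need nonnegative integers $\beta_j(1),\dots,\beta_j(M)$ such that

$$\beta_j(i)+\beta_j(i+1)=d_i,\qquad\sum_j\beta_j(i)=Td_i\qquad(1\le i\le M-1).\tag{10}$$

The sequence $d_i$ is monotone. Let $i_0\in\{1,M-1\}$ be an endpoint at which it is least. Set $\beta_j(i_0)=d_{i_0}$ for $j\le T$, and $\beta_j(i_0)=0$ for $j>T$. The first equation in (10) determines all other values. They are nonnegative because $d_i$ does not decrease as $i$ moves away from $i_0$. The second equation holds at $i_0$, and it propagates because $Td_{i+1}=(N-T)d_i$.

**Information sets.** An $(N,T;d_i)_q$ code has an information set with exactly $\beta_j(i)$ coordinates in block $j$. This is proved in [4], and it also follows from Rado's theorem [10]. That theorem says that a finite family of sets of vectors has linearly independent representatives if and only if, for every $r$, the union of any $r$ of the sets has rank at least $r$.

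Take $\beta_j(i)$ copies of the set of coordinate functionals of block $j$. A subfamily involving exactly $m$ blocks has at most $\min(m,T)d_i$ members, by (10). Its union has exactly that rank, so Rado's theorem applies.

**Queries.** Give server $j$ a set $\Omega_j$ of answer slots, with $\beta_j(|\Lambda|)$ slots of each nonempty type $\Lambda\subseteq[M]$. This layout does not depend on $\theta$. Let $\Omega_{j,k}$ be the set of slots whose type contains $k$. Pairing types that differ in one fixed element other than $k$ gives

$$|\Omega_{j,k}|=\sum_{i=1}^{M-1}\binom{M-2}{i-1}d_i=\ell.$$

To retrieve $W_\theta$, consider each nonempty $\Lambda\subseteq[M]\setminus\theta$. Every server has $d_{|\Lambda|}$ slots of types $\Lambda$ and $\Lambda\cup\{\theta\}$ together. On these slots place an MDS array code $C_\Lambda$, ordering the coordinates within each block so that the type-$\Lambda$ slots form an information set. Define

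$$V_k=\bigoplus_{\Lambda\ni k,\ \theta\notin\Lambda}C_\Lambda\quad(k\ne\theta),\qquad V_\theta=\prod_j\mathbb F_q^{\Omega_{j,\theta}}.$$

Each $V_k$ is a subspace of $\prod_j\mathbb F_q^{\Omega_{j,k}}$. Its dimension is $T\ell$ for $k\ne\theta$, and $L$ for $k=\theta$.

Independently for each $k$, choose a uniformly random linear surjection

$$\varphi_k=(\varphi_{1,k},\dots,\varphi_{N,k}):\mathbb F_q^L\to V_k.$$

Server $j$ receives $(\varphi_{j,k})_k$ and returns $\sum_k\varphi_{j,k}(W_k)\in\mathbb F_q^{\Omega_j}$, each summand being extended by zeros.

**Privacy.** For every $k$, including $k=\theta$, and every $T$-set $\Gamma$, the space $V_k$ projects onto $\prod_{j\in\Gamma}\mathbb F_q^{\Omega_{j,k}}$. So $(\varphi_{j,k})_{j\in\Gamma}$ is a surjection onto that space. Its law is invariant under precomposition by $\mathrm{GL}_L(\mathbb F_q)$, which acts transitively on such surjections. The servers in $\Gamma$ therefore see $M$ independent uniform surjections, whatever $\theta$ is.

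**Correctness.** On the slots of types $\Lambda$ and $\Lambda\cup\{\theta\}$, the undesired records together contribute a codeword of $C_\Lambda$. The type-$\Lambda$ answers reveal this codeword on an information set, so the user can compute and subtract it. Slots of type $\{\theta\}$ contain no undesired records. The user thus obtains $\varphi_\theta(W_\theta)$, and $\varphi_\theta$ is invertible.

**Download.** There are $L$ slots whose type contains $\theta$. The number of other slots is

$$T\sum_{i=1}^{M-1}\binom{M-1}{i}d_i=T\mu\,\frac{n^{M-1}-t^{M-1}}{n-t}=L(\rho+\dots+\rho^{M-1}).$$

The scheme achieves capacity with fixed-length answers. This completes the proof of Theorem 1. ∎

## 6. Decomposable schemes

To finish Theorem 2(b), consider a decomposable capacity-achieving scheme with $M\ge4$. We use the notation at the start of Section 4, together with (3) and (4). Decomposability gives

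$$C[U_k]+C[U_{k'}]\subseteq C\qquad\text{for distinct }k,k'\in E.\tag{11}$$

The sets $U_{j,k}$ are not assumed to be subgroups. We first show that their intersections are.

**Lemma 7.** For distinct $k,k'$, the set $Y_j=U_{j,k}\cap U_{j,k'}$ is a subgroup, and $U_{j,k}+Y_j=U_{j,k}$.

*Proof.* Place $f_j$ in a $\theta$-tuple with $\theta\notin\{k,k'\}$. Take $u\in U_{j,k}$ and $y\in Y_j$. Choose a $T$-set $\Gamma$ not containing $j$, and distinct $i,i'\in\Gamma$.

Let $c\in C[U_k]$ have $c_j=u$ and vanish on $\Gamma\setminus i$. Let $c'\in C[Y]\subseteq C[U_{k'}]$ have $c'_j=y$ and vanish on $\Gamma\setminus i'$. By (11), $c+c'\in C$. Its entries on $\Gamma$ are $c_i$, $c'_{i'}$ and zeros, all of which lie in the corresponding entries of $U_k$. Since $U_k$ is closed, $u+y\in U_{j,k}$.

The same argument applies with $k$ and $k'$ exchanged. So the finite set $Y_j$ contains $0$ and is closed under addition. ∎

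It follows that $I_{j,S}$ is a subgroup whenever $|S|\ge2$. If also $S\subseteq E$, then $C[I_S]$ is a subgroup, by (11).

Put $\tau=1-\rho$, and write $\|Y\|=\log|Y|/\log\sigma_1$ for a finite set $Y$.

**Lemma 8.** For $1\le|S|\le M-1$, we have $\|I_{j,S}\|=\tau^{|S|-1}$.

*Proof.* We use induction on $s=|S|$. Lemmas 4 and 5 give the cases $s=1,2$.

Let $s\ge3$. Choose distinct $\theta,k,k'\in S$, place $f_j$ in a $\theta$-tuple, and put $S_0=S\setminus\theta$. By (4), $y=\|I_{i,S}\|$ does not depend on $i$.

We use the following consequence of (3). Suppose $X_i$ are groups with $\|X_i\|=x$, and $G\subseteq C\cap\prod_iX_i$ is a subgroup with $\|G\|=Tx$. If $K_i\subseteq X_i\cap U_{i,\theta}$ are subgroups, then $G$ meets $\prod_iK_i$ trivially, so

$$\sum_i\|K_i\|\le(N-T)x.\tag{12}$$

*Upper bound.* Apply (12) with $X=I_{S_0}$, $G=C[I_{S_0}]$ and $K=I_S$. By induction $x=\tau^{s-2}$, so $y\le\tau^{s-1}$.

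*Lower bound.* Put $K_i=I_{i,S\setminus k}+I_{i,S\setminus k'}$. This is a subgroup, and Lemma 7 shows that it lies in $U_{i,\theta}$. Its two summands intersect in $I_{i,S}$, so

$$\|K_i\|=2\tau^{s-2}-y.$$

If $s=3$, then $K_i\subseteq U_{i,\theta}\cap U_{i,\{k,k'\}}$. Since $S\ne[M]$, Lemma 5 gives $\|K_i\|\le1-\rho^2=2\tau-\tau^2$. Hence $y\ge\tau^2$.

If $s\ge4$, take

$$X_i=I_{i,S_0\setminus k}+I_{i,S_0\setminus k'},\qquad G=C[I_{S_0\setminus k}]+C[I_{S_0\setminus k'}].$$

These are groups, $K_i\subseteq X_i$, and $G\subseteq C$ by (11). The summands of $X_i$ intersect in $I_{i,S_0}$, and those of $G$ intersect in $C[I_{S_0}]$. By induction,

$$\|X_i\|=x:=2\tau^{s-3}-\tau^{s-2},\qquad\|G\|=Tx.$$

Now (12) gives $2\tau^{s-2}-y\le\tau x$, that is, $y\ge\tau^{s-1}$. ∎

By Lemma 8, $C[I_E]$ is an MDS code of order $\sigma_1^{\tau^{M-2}}=b^{(n-t)^{M-2}}$. This is the code required in Section 3, and Theorem 2 is proved. ∎

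## 7. What remains open

Theorem 1 makes the existence of linear capacity-achieving schemes equivalent to the existence of MDS array codes. The remaining numerical range, $\max(T,N-T)+1\le q^{\mu\kappa}<N-1$, is therefore exactly the classical MDS existence problem for additive codes, which I do not resolve.

For non-decomposable schemes with $N/2<T\le N-2$ and $M\ge4$, Theorem 2 still gives $|\mathcal W|=b^{L_0}$ and the bounds in part (a). I do not know whether part (b) holds for them.
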